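\documentclass[12pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{Lemma}{{\bfseries Lemma}}
\newtheorem{Cor}[Lemma]{{\bfseries Corollary}}
\newtheorem{Theo}[Lemma]{{\bfseries Theorem}}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\POm}{\mathrm{P}\Omega}
\newcommand{\step}[2]{\par\smallskip{\it $(#1)$ #2}\par\smallskip}

\title{\vspace{-1cm}\hfill{\normalsize MSC 20D20}\\ \vspace{1cm}
{\bfseries A short proof of the inheritance theorem for the Hall property
$C_\pi$}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Vdovin and Revin that, in a finite
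$C_\pi$-group, the product of a $\pi$-Hall subgroup and a normal subgroup is
a $C_\pi$-group. The proof does not use the classification of Hall subgroups
of even order in simple groups.
\end{abstract}

\section*{Introduction}

All groups are finite, $\pi$ is a set of primes, and $\pi'$ is its complement.
A subgroup is {\it $\pi$-Hall} if the prime divisors of its order lie in $\pi$
and those of its index lie in $\pi'$. Following P.~Hall \cite{Hall}, we write
$G\in E_\pi$ when $G$ has a $\pi$-Hall subgroup, and $G\in C_\pi$ when it has
exactly one conjugacy class of them. Results that depend on the classification
of finite simple groups are marked (mod CFSG).

Normal subgroups inherit $E_\pi$, but they need not inherit $C_\pi$
\cite[Example~2]{VR08}. Our purpose is to reprove the following positive result
of E.\,P.~Vdovin and D.\,O.~Revin.

\begin{Theo}\label{Main} {\em (mod CFSG)}
If $G\in C_\pi$, $A\unlhd G$, and $H$ is a $\pi$-Hall subgroup of $G$, then
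$HA\in C_\pi$.
\end{Theo}

The original argument \cite{VR08} rests on a bound for the number of classes of
$\pi$-Hall subgroups in a simple group. That bound was corrected in
\cite[Theorem~1.1]{RV10}, as a consequence of the classification of Hall
subgroups of simple groups completed there, and Theorem~\ref{Main} was
published in \cite{VR10}. The simplest proof known to us is in \cite{RV14},
where Revin and Vdovin deduce it from a Frattini argument for Hall subgroups.
That proof still needs \cite[Theorem~1.1]{RV10}, and also the existence
criterion of \cite{RV11}.

We use neither of these. For $2\notin\pi$ the theorem is immediate from the
conjugacy of Hall subgroups of odd order, proved by F.~Gross \cite{Gross}; we
quote this result, as does \cite{VR08}. For $2\in\pi$ we prove the following.

\begin{Theo}\label{Sylow} {\em (mod CFSG)}
Let $2\in\pi$ and $A\unlhd G$. If a Sylow $2$-subgroup of $G$ normalizes a
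$\pi$-Hall subgroup of $A$, then $G=AN_G(V)$ for some $\pi$-Hall subgroup $V$
of~$A$.
\end{Theo}

This also yields the Frattini argument of \cite{RV14}.

\begin{Cor}\label{Frattini} {\em (mod CFSG)}
If $G\in E_\pi$ and $A\unlhd G$, then $G=AN_G(V)$ for some $\pi$-Hall subgroup
$V$ of~$A$.
\end{Cor}

Two observations make the proof short. First, the hypothesis of
Theorem~\ref{Sylow} passes to the normalizer of a simple factor by Sylow's
theorem alone, and it makes the alternating and sporadic cases trivial.
Second, in a simple group of Lie type of odd characteristic $p$, a
$p'$-subgroup of odd index almost always has a nontrivial normal $2$-subgroup,
while outer automorphisms of odd order can be chosen, outside type $D_4$, to
centralize a Sylow $2$-subgroup. Induction therefore applies to a $2$-local
subgroup, and we never need to know which Hall subgroups exist.

The main external input to Theorem~\ref{Sylow} is the list of maximal subgroups
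of odd index due to Liebeck and Saxl \cite{LS} and Kantor \cite{Kantor}, made
precise for classical groups by Maslova \cite{Maslova}. The same list is one of
the starting points of~\cite{RV10}.

\section{Notations and preliminary results}

If $V\le A\unlhd G$, the {\it $A$-class} of $V$ is the set of its
$A$-conjugates. It is $G$-invariant exactly when $G=AN_G(V)$. The first lemma
is textbook material.

\begin{Lemma}\label{base}
{\em (\cite[Ch.~IV, (5.11), and Ch.~V, Theorem~3.7]{Suzuki})}

{\rm (1)} If $H$ is a $\pi$-Hall subgroup of $G$ and $A\unlhd G$, then $H\cap A$
and $HA/A$ are $\pi$-Hall in $A$ and $G/A$, respectively.

{\rm (2)} A group with a normal series whose factors are $\pi$-groups or
$\pi'$-groups belongs to $C_\pi$.
\end{Lemma}

\begin{Lemma}\label{odd} {\em (\cite[Theorem~A]{Gross}, mod CFSG)}
If $2\notin\pi$ and $G\in E_\pi$, then $G\in C_\pi$.
\end{Lemma}

For the rest of this section $S$ is a simple group of Lie type over
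$\mathbb{F}_q$ of characteristic $p$. The Tits group is counted as sporadic, and
${}^2G_2(3)'$, $G_2(2)'$, $B_2(2)'$ are regarded as $\PSL_2(8)$,
$\mathrm{PSU}_3(3)$, $\PSL_2(9)$. A sign $\varepsilon=\pm$ distinguishes linear
from unitary groups, and $E_6$ from ${}^2E_6$.

Let $\widehat S$ be the group of inner-diagonal automorphisms of $S$, and let
$\Phi$ be the cyclic group generated by the automorphism induced by
$t\mapsto t^p$. We use two standard facts \cite[\S\S\,2.2, 2.5, 4.9]{GLS}.

\begin{itemize}
\item[(F1)] If $S\ne\POm_8^+(q)$, then $|\Aut(S):\widehat S\Phi|\le2$. The
quotient $\widehat S/S$ is a $2$-group unless $S$ is $\PSL_n^\varepsilon(q)$ or
$E_6^\varepsilon(q)$.

\item[(F2)] Let $p$ be odd and let $\varphi\in\Phi$ have odd order. Then
$S_0=O^{p'}(C_S(\varphi))$ is a group of Lie type over $\mathbb{F}_{q_0}$, where
$q$ is an odd power of $q_0$. Its type is that of $S$, except that it is $G_2$
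when $S={}^3D_4(q)$ and $3$ divides $|\varphi|$. By the order formulas,
$|S:S_0|$ is odd. Moreover, $C_{\widehat S}(\varphi)=\widehat S_0$, and $\Phi$
induces on $S_0$ the corresponding group of automorphisms of~$S_0$.
\end{itemize}

The first assertion of the next lemma is a form of a well-known lemma of Tits
(cf.\ \cite[(1.6)]{Seitz}).

\begin{Lemma}\label{parab}
Let $p\in\pi$ and let $U<S$ be a $\pi$-Hall subgroup. Then $U$ is normal in a
parabolic subgroup $R$ of $S$. If $S=\POm_8^+(q)$, then $R$ can be taken to be a
Borel subgroup.
\end{Lemma}

\begin{proof}
Take a Sylow $p$-subgroup $Q$ of $S$ inside $U$. Write $B=N_S(Q)=QC$, where the
Cartan subgroup $C$ is abelian and normal in the monomial subgroup $N$. The
Bruhat decomposition $S=QNQ$ gives $U=Q(U\cap N)Q$, so the normal closure of $Q$
in $U$ is $L=\langle Q^n\mid n\in U\cap N\rangle$. Each $Q^n$ is normalized by
$C^n=C$. Hence $R=LC$ is a subgroup containing $B$, and $R/L$ is abelian. By the
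Frattini argument $U=LN_U(Q)\le R$. Thus $U\unlhd R=UB$, and $R<S$ since $S$ is
simple.

In $\POm_8^+(q)$ a maximal parabolic subgroup has index
$(q^3+1)(q^2+1)(q+1)$ or $(q^3+1)(q^2+1)^2(q^2+q+1)$, so $q+1$ divides $|S:U|$.
If $R>B$, then $q+1$ also divides $|R:B|$, and hence $|U|$. This is impossible
for a Hall subgroup.
\end{proof}

Centralizers of Sylow $2$-subgroups of simple groups are described in
\cite{KM}. We need only an easy statement of this kind about automorphisms.

\begin{Lemma}\label{cent}
Let $p$ be odd, $S\ne\POm_8^+(q)$, and let $T$ be a Sylow $2$-subgroup of $S$.
Then $K=SC_{\Aut(S)}(T)$ is a normal subgroup of $2$-power index in $\Aut(S)$.
\end{Lemma}

\begin{proof}
By Sylow's theorem $K$ is normal and contains every automorphism that
centralizes a subgroup of odd index in $S$. By (F2) it contains the elements of
odd order of $\Phi$. In view of (F1), it remains to show that $K$ covers the odd
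part of $\widehat S/S$ in two cases.

Let $S=\PSL_n^\varepsilon(q)$, and let $m$ be the largest power of $2$ dividing
$n$. The index of $\GL_m^\varepsilon(q)\times\GL_{n-m}^\varepsilon(q)$ in
$\GL_n^\varepsilon(q)$ is congruent to $\binom nm$ modulo $2$, so it is odd.
Hence $K$ contains the images of the matrices
$\mathrm{diag}(\lambda I_m,I_{n-m})$ with $\lambda^{q-\varepsilon1}=1$. Their
determinants $\lambda^m$ include all determinants of odd order, as required.

Let $S=E_6^\varepsilon(q)$, and let $L\le\widehat S$ be a reductive subgroup of
maximal rank of type $D_5^\varepsilon(q)\times(q-\varepsilon1)$ (see
\cite[Table~4.5.1]{GLS}). Its index
$q^{16}(q^8+q^4+1)(q^9-\varepsilon1)/(q-\varepsilon1)$ is odd, so $Z(L)\le K$.
As $L$ contains a maximal torus, $\widehat S=SL$. Finally,
$O^{p'}(L)\simeq\mathrm{Spin}_{10}^\varepsilon(q)$ lies in $S$, and
$|L:Z(L)O^{p'}(L)|$ divides $4$. So $|\widehat S:SZ(L)|$ divides~$4$.
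\end{proof}

\begin{Lemma}\label{max} {\em (\cite{LS,Kantor,Maslova}, mod CFSG)}
Let $p$ be odd and let $M$ be a maximal subgroup of odd index in $S$ with
$O_2(M)=1$. Then one of the following holds.

{\rm (a)} $M$ is $\widehat S$-conjugate to $C_S(\varphi)$ for some
$\varphi\in\Phi$ of odd prime order.

{\rm (b)} $M$ is parabolic, and $O_2(L)\ne1$ for a Levi complement $L$ of $M$.

{\rm (c)} $M$ has a normal subgroup $\SL_3^\varepsilon(q)$ or $\SO_m(q_0)$, where
$m\ge3$ is odd and $q_0$ is a power of $p$.

{\rm (d)} $S$ is $\PSL_2(p)$, $G_2(p)$, $\Omega_7(p)$, or $\POm_8^+(p)$, and $M$
is $\Alt_5$, $G_2(2)$, $\Omega_7(2)$, or $\Omega_8^+(2)$, respectively.

{\rm (e)} $S=\mathrm{PSU}_3(5)$ and $M\simeq M_{10}$.
\end{Lemma}

This is the published list with the $2$-local subgroups deleted. We indicate how
the entries correspond.

For classical groups we use the numbering of the Theorem in \cite{Maslova}.
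Item 1 is (a). Item 2 is (b), since the subspace there has even dimension or
even codimension. In item 5(i) the natural module $V$ has even dimension and
nonsquare discriminant, so $S=\mathrm{PSO}(V)$, and the stabilizer of a
nondegenerate subspace $W$ of odd dimension has normal subgroups $\SO(W)$ and
$\SO(W^\perp)$. This gives (c), as do items 11, 18 and 20, where $M$ is
$\SO_3(\sqrt q)$ or $\SO_5(q)$. Items 14, 22, 23 give (d), and item 16 is (e).
In every other item $O_2(M)\ne1$. Either this is visible from the stated
structure of $M$, or $M$ preserves a direct decomposition of $V$ and contains a
nontrivial $2$-element that is scalar on each summand.

For exceptional groups see \cite[Table~1]{LS} or \cite[Theorem~2.22]{BK}.
Subfield subgroups and $G_2(q)<{}^3D_4(q)$ give (a), the parabolic subgroups of
type $D_5$ in $E_6(q)$ give (b), the normalizers of $\SL_3^\varepsilon(q)$ in
$G_2(q)$ and ${}^3D_4(q)$ give (c), and $G_2(2)$ gives (d). Each remaining entry
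is the normalizer of a nontrivial $2$-group, of a torus of even order, or of a
subsystem subgroup with centre of even order.

\begin{Lemma}\label{local} {\em (mod CFSG)}
Let $p$ be odd and let $U$ be a $p'$-subgroup of odd index in $S$ with
$O_2(U)=1$. Then $U$ is centralized by an $\widehat S$-conjugate of $\Phi$, and
$(S,U)$ is one of
\begin{gather*}
(\PSL_2(q),\Alt_5),\quad (G_2(q),G_2(2)),\quad ({}^3D_4(q),G_2(2)),\\
(\Omega_7(q),\Omega_7(2)),\quad (\POm_8^+(q),\Omega_8^+(2)).
\end{gather*}
\end{Lemma}

\begin{proof}
We use induction on $|S|$. Let $M$ be a maximal subgroup of $S$ containing $U$.
Since $|M:U|$ is odd, $O_2(M)\le O_2(U)=1$, so Lemma~\ref{max} applies. Note
that if $L\unlhd M$, then $|L:U\cap L|$ is odd and $O_2(U\cap L)=1$.

(a) We may assume that $M=C_S(\varphi)$. Put $S_0=O^{p'}(M)$. Then
$S_0\ne\PSL_2(3)$, as $O_2(M)=1$. Also $S_0\ne{}^2G_2(3)$, whose $3'$-subgroups
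of odd index are $2^3$ and $2^3{:}7$. So $S_0$ is simple, and by induction the
lemma holds for $(S_0,U\cap S_0)$. For the listed types $\widehat S_0/S_0$ is a
$2$-group, so (F2) gives $M=S_0$. Hence $U\le S_0$, and the lemma for $(S,U)$
follows from (F2).

(b) By the Schur--Zassenhaus theorem applied to $UO_p(M)$, the group $U$ lies in
a Levi complement $L$. Then $1\ne O_2(L)\le O_2(U)$, a contradiction.

(c) Let $L$ be the normal subgroup in question. If $L=\SL_3^\varepsilon(q)$,
then the image of $U\cap L$ in $L/Z(L)$ has no nontrivial normal $2$-subgroup,
contrary to induction. Let $L=\SO_m(q_0)$. As $O_2(L)=1$, the group
$L'=\Omega_m(q_0)$ is simple. Put $X=U\cap L'$, so that $|U\cap L:X|=2$. By
induction $(m,X)$ is $(3,\Alt_5)$ or $(7,\Omega_7(2))$. In both cases $m$ is the
least degree of a nontrivial irreducible character of the $p'$-group $X$. So $X$
is absolutely irreducible, $C_L(X)=1$, and $U\cap L$ embeds in $\Aut(X)$. This
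is impossible, since $\Sym_5$ has no irreducible character of degree $3$ and
$\Out(\Omega_7(2))=1$ \cite{Atlas}.

(d) Here $\Phi=1$, and $M$ is of Lie type in characteristic $2$ (recall that
$\Alt_5\simeq\PSL_2(4)$). A proper subgroup of odd index in $M$ lies in a proper
parabolic subgroup, and so has a nontrivial normal $2$-subgroup. Hence $U=M$.

(e) The $5'$-group $U\cap\Alt_6$ is dihedral of order $8$ or is $\Sym_4$,
contrary to $O_2(U)=1$.
\end{proof}

To deal with triality we quote two facts about one family of groups. See
\cite{Kondratev} for the first, and \cite{Kleidman} or \cite[Table~8.50]{BHR}
for the second.

\begin{Lemma}\label{D4} {\em (mod CFSG)}
Let $S=\POm_8^+(q)$ with $q$ odd.

{\rm (1)} The Sylow $2$-subgroups of $S$ are self-normalizing.

{\rm (2)} Let $M$ be a maximal subgroup of odd index in $S$. If
$M\simeq\Omega_8^+(2)$, then $S$ has exactly four classes of such maximal
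subgroups. Otherwise $M$ is a subfield subgroup or has type
$\mathrm{O}_4^+(q)\wr\Sym_2$ or $\mathrm{O}_2^\pm(q)\wr\Sym_4$, and its
$S$-class is $\Aut(S)$-invariant.
\end{Lemma}

\section{Proof of Theorem \ref{Sylow}}

Choose a counterexample with $|G|+|A|$ as small as possible. Let $P$ be a Sylow
$2$-subgroup of $G$ normalizing a $\pi$-Hall subgroup $U$ of $A$. Clearly $A$ is
nonabelian and $U<A$. Steps (1) and (2) adapt the reduction in \cite{RV14} to
our hypothesis.

\step{1}{$A$ is a minimal normal subgroup of $G$.}

Suppose that $1<B<A$ and $B\unlhd G$. Since $P$ normalizes $U\cap B$ and $UB/B$,
minimality provides $\pi$-Hall subgroups $W$ of $B$ and $K/B$ of $A/B$ with
$G=BN_G(W)=AN_G(K)$. Put $N=N_G(K)\cap N_G(W)$ and $Y=N_K(W)\unlhd N$. Then
$N_G(K)=BN$ and $K=BY$. Hence $G=AN$, and $|A:Y|=|A:K|\,|B:N_B(W)|$ is a
$\pi'$-number. The series $1\le W\le N_B(W)\le Y$ shows that $Y\in C_\pi$. A
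$\pi$-Hall subgroup $V$ of $Y$ is therefore $\pi$-Hall in $A$ and satisfies
$N=YN_N(V)$. So $G=AN_G(V)$, a contradiction.

\step{2}{$A=S$ is simple and $S\le G\le\Aut(S)$.}

By (1), $A$ is the direct product of the $G$-conjugates of a nonabelian simple
group $S$. Suppose that $S<A$. A Sylow $2$-subgroup of $N_G(S)$ lies in some
$P^x$, and so normalizes the $\pi$-Hall subgroup $U^x\cap S$ of $S$. By
minimality, $S$ has a $\pi$-Hall subgroup $W$ whose $S$-class is
$N_G(S)$-invariant. For $g\in G$, the $S^g$-class of $W^g$ then depends only on
the factor $S^g$, and $G$ permutes these classes. The products of one subgroup
from each of them form a $G$-invariant $A$-class of $\pi$-Hall subgroups, a
contradiction. Thus $A=S$. Finally, $G/C_G(S)$ with the image of $S$ is again a
counterexample, so $C_G(S)=1$.

\step{3}{If $UP$ normalizes a subgroup $D$ with $1<D<S$, then $G\ne SN_G(D)$.}

The proper subgroup $N_G(D)$ and its normal subgroup $N_S(D)\ge U$ satisfy the
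hypothesis of the theorem. So $N_G(D)\le SN_G(V)$ for some $\pi$-Hall subgroup
$V$ of $N_S(D)$. As $|V|=|U|$, this subgroup is $\pi$-Hall in $S$, and therefore
$SN_G(V)\ne G$.

\step{4}{$S$ is of Lie type in a characteristic $p\notin\pi$. In particular, $p$
is odd.}

Since $P$ normalizes $U$, we have $G\ne SP$. So $\Out(S)$ is not a $2$-group,
and $S$ is neither alternating nor sporadic. Suppose that $p\in\pi$. By
Lemma~\ref{parab}, $U$ is the unique $\pi$-Hall subgroup of a parabolic subgroup
$R$. Hence every automorphism that fixes the $S$-class of $R$ fixes that of $U$.
If $S=\POm_8^+(q)$, then $R$ is a Borel subgroup, and all automorphisms do so.
Otherwise the elements of $\widehat S\Phi$ do so, and
$G=(G\cap\widehat S\Phi)P$ by (F1). In both cases the class of $U$ is
$G$-invariant, a contradiction.

\smallskip
Put $T=P\cap S$. Since $UT$ is a $\pi$-subgroup of $S$, we have $T\le U$. Thus
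$U$ is a $p'$-subgroup of odd index in $S$.

\step{5}{$S=\POm_8^+(q)$.}

Suppose not. If $O_2(U)\ne1$, put $D=O_2(U)\le T$ and $C=C_{\Aut(S)}(T)$. By
Lemma~\ref{cent}, $SC$ is normal of $2$-power index in $\Aut(S)$. If $O_2(U)=1$,
put $D=U$ and, using Lemma~\ref{local}, let $C$ be a conjugate of $\Phi$
centralizing $U$. Then $S$ is $\PSL_2(q)$, $G_2(q)$, ${}^3D_4(q)$, or
$\Omega_7(q)$, so $|\Aut(S):SC|\le2$. In either case $C$ centralizes $D$, the
group $UP$ normalizes $D$, and
$$G=(G\cap SC)P=S(G\cap C)P=SN_G(D).$$
This contradicts (3).

\step{6}{The final contradiction.}

Let $M$ be a maximal subgroup of $S$ containing $U$. Suppose that its $S$-class
is $G$-invariant. For $x\in P$ write $M^x=M^s$ with $s\in S$. Both $T=T^x$ and
$T^s$ are Sylow subgroups of $M^s$, so $s$ can be chosen in $N_S(T)=T\le M$.
Thus $P$ normalizes $M$, contrary to (3).

So $M\simeq\Omega_8^+(2)$ by Lemma~\ref{D4}. Now $U$ is a $\pi$-Hall subgroup of
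$M$, and $T$ is a Borel subgroup of $M$. Lemma~\ref{parab}, applied to $M$ in
characteristic $2$, gives $U=T$ or $U=M$. If $U=T$, then $G=SN_G(U)$ by the
Frattini argument. If $U=M$, then the four classes in Lemma~\ref{D4}(2) consist
of $\pi$-Hall subgroups, and $G$ permutes them. The class of $U$ is fixed by
$P$, so its orbit has length $1$ or $3$. Either way $G$ fixes one of the four
classes. This contradiction proves Theorem~\ref{Sylow}.\qed

\section{Proof of Theorem \ref{Main} and Corollary \ref{Frattini}}

If $2\notin\pi$, both statements follow from Lemma~\ref{odd}, applied to $HA$
and to $A$, respectively. Let $2\in\pi$. Then a $\pi$-Hall subgroup $H$ of $G$
contains a Sylow $2$-subgroup $P$ of $G$. Since $P$ normalizes $H\cap A$,
Theorem~\ref{Sylow} gives Corollary~\ref{Frattini}.

Now let $G\in C_\pi$. Put $X=HA$ and, as in \cite{VR08}, pass to $N=N_G(X)$.
Since $H\le N$, Corollary~\ref{Frattini} gives a $\pi$-Hall subgroup $V$ of $X$
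whose $X$-class is $N$-invariant. Let $K$ be any $\pi$-Hall subgroup of $X$.
Both $K$ and $V$ are $\pi$-Hall in $G$, so $K=V^g$ for some $g\in G$. As $X/A$
is a $\pi$-group, $VA=X=KA$. Hence $X^g=X$, that is, $g\in N$. Therefore $K$ is
conjugate to $V$ in $X$, and $HA\in C_\pi$.\qed

\begin{thebibliography}{99}

\bibitem{BHR} J.\,N.~Bray, D.\,F.~Holt, C.\,M.~Roney-Dougal, {\it The maximal
subgroups of the low-dimensional finite classical groups}, Cambridge Univ.
Press, 2013.

\bibitem{BK} T.\,C.~Burness, M.~Korhonen, On fixed-point-free involutions in
actions of finite exceptional groups of Lie type, arXiv:2503.03423.

\bibitem{Atlas} J.\,H.~Conway, R.\,T.~Curtis, S.\,P.~Norton, R.\,A.~Parker,
R.\,A.~Wilson, {\it Atlas of finite groups}, Clarendon Press, Oxford, 1985.

\bibitem{GLS} D.~Gorenstein, R.~Lyons, R.~Solomon, {\it The classification of
the finite simple groups, Number 3}, Amer. Math. Soc., 1998.

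\bibitem{Gross} F.~Gross, Conjugacy of odd order Hall subgroups, {\it Bull.
London Math. Soc.} {\bf 19} (1987), 311--319.

\bibitem{Hall} P.~Hall, Theorems like Sylow's, {\it Proc. London Math. Soc.} (3)
{\bf 6} (1956), 286--304.

\bibitem{Kantor} W.\,M.~Kantor, Primitive permutation groups of odd degree, and
an application to finite projective planes, {\it J. Algebra} {\bf 106} (1987),
15--45.

\bibitem{Kleidman} P.\,B.~Kleidman, The maximal subgroups of the finite
$8$-dimensional orthogonal groups $P\Omega_8^+(q)$ and of their automorphism
groups, {\it J. Algebra} {\bf 110} (1987), 173--242.

\bibitem{Kondratev} A.\,S.~Kondrat'ev, Normalizers of the Sylow $2$-subgroups in
finite simple groups, {\it Math. Notes} {\bf 78} (2005), 338--346.

\bibitem{KM} A.\,S.~Kondrat'ev, V.\,D.~Mazurov, $2$-Signalizers of finite simple
groups, {\it Algebra and Logic} {\bf 42} (2003), 333--348.

\bibitem{LS} M.\,W.~Liebeck, J.~Saxl, The primitive permutation groups of odd
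degree, {\it J. London Math. Soc.} (2) {\bf 31} (1985), 250--264.

\bibitem{Maslova} N.\,V.~Maslova, Classification of maximal subgroups of odd
index in finite simple classical groups: addendum, {\it Sib. \`Elektron. Mat.
Izv.} {\bf 15} (2018), 707--718; arXiv:1710.01563.

\bibitem{RV10} D.\,O.~Revin, E.\,P.~Vdovin, On the number of classes of
conjugate Hall subgroups in finite simple groups, {\it J. Algebra} {\bf 324}
(2010), 3614--3652; arXiv:0912.1922.

\bibitem{RV11} D.\,O.~Revin, E.\,P.~Vdovin, An existence criterion for Hall
subgroups of finite groups, {\it J. Group Theory} {\bf 14} (2011), 93--101.

\bibitem{RV14} D.\,O.~Revin, E.\,P.~Vdovin, Frattini argument for Hall
subgroups, {\it J. Algebra} {\bf 414} (2014), 95--104; arXiv:1401.7719.

\bibitem{Seitz} G.\,M.~Seitz, Flag-transitive subgroups of Chevalley groups,
{\it Ann. of Math.} (2) {\bf 97} (1973), 27--56.

\bibitem{Suzuki} M.~Suzuki, {\it Group theory II}, Springer, New York, 1986.

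\bibitem{VR08} E.\,P.~Vdovin, D.\,O.~Revin, On the inheriting of the property
$C_\pi$ by some normal subgroups, arXiv preprint, January 2008.

\bibitem{VR10} E.\,P.~Vdovin, D.\,O.~Revin, A conjugacy criterion for Hall
subgroups in finite groups, {\it Siberian Math. J.} {\bf 51} (2010), 402--409;
arXiv:1004.1245.

\end{thebibliography}

\end{document}
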